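\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\econe}[2]{\overline{\Gamma}_{#1}(#2)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SF}[1]{\textup{(SF$_{#1}$)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The classification of subgroups with strong eigencone functoriality}
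\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a semisimple subgroup of a simple complex group $G$. The subgroup is strongly functorial if its additive eigencones are the full preimages of those of $G$ under the piecewise-linear map of dominant chambers. In the examples of Belkale--Kumar, Braley, Lee and Schuster this map is an isometric embedding. We classify all strongly functorial subgroups, assuming nothing about the map. They are the subgroups whose weights on the Lie algebra of $G$ are multiples of their own roots, together with a single family $\SL(3)\subset\SL(3N+m)$, $0<m<N$, for which the map is not linear. One explicit number of summands detects the property, and three summands suffice when $M$ contains a regular semisimple element.
\end{abstract}

\maketitle

\section{Introduction}

Prescribe the spectra of $n$ Hermitian matrices. Whether the matrices can be chosen to have sum zero is decided by finitely many linear inequalities. Weyl found the first of these \cite{WEYL}, Horn conjectured a complete list \cite{HORN}, and the work of Klyachko \cite{KLY} and Knutson--Tao \cite{KT} proved the conjecture. An account is given in \cite{FUL}.

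The same question can be asked about adjoint orbits of a maximal compact subgroup of any connected semisimple complex group $G$. The solutions form a polyhedral cone $\econe{n}{G}\subseteq\h_+^n$, the \emph{additive eigencone} (see \cite{KUM}). For a semisimple subgroup $M\subseteq G$, passing to the dominant conjugate defines a piecewise-linear map $\phi:\h_{M,+}\to\h_+$ of dominant chambers, which carries $\econe{n}{M}$ into $\econe{n}{G}$. We say that $M$ satisfies \SF{n} if
\[
(\lambda_1,\dots,\lambda_n)\in\econe{n}{M}\iff(\phi(\lambda_1),\dots,\phi(\lambda_n))\in\econe{n}{G},
\]
and that $M$ is \emph{strongly functorial} if this holds for all $n\geq3$. Belkale and Kumar proved that $\Sp(2r)\subset\SL(2r)$ and $\SO(2r+1)\subset\SL(2r+1)$ are strongly functorial \cite{BK10}. Braley and Lee treated the other fixed subgroups of diagram automorphisms \cite{BRA,LEE}. In the terminology of Schuster \cite{SCH}, a strongly functorial subgroup \emph{induces a sub-eigencone} if $\phi$ is also an isometric embedding. His main theorem establishes this for certain subgroups $\SO(2r-1)\subset\SO(2r+1)$, $\Sp(2r-2)\subset\Sp(2r)$, $\SO(2r-3)\subset\SO(2r)$, $\SL(2)\subset\mathrm{G}_2$ and $\mathrm{G}_2\subset\mathrm{F}_4$.

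In this article we determine all strongly functorial subgroups of a simple group, with no hypothesis on $\phi$. The statement needs two definitions.
\begin{itemize}
\item The subgroup $M$ is \emph{root-graded} if every non-zero weight of $M$ on $\g$ is a real multiple of a root of $M$. This is a slight widening of the notion studied in \cite{BM,BZ,ABG}.
\item Let $Z$ be the centralizer in $G$ of a maximal torus of $M$. For each root $\alpha$ of $G$ that is not a root of $Z$, count the positive roots of $Z$ that are not orthogonal to $\alpha$. Let $b$ be the largest of these counts.
\end{itemize}
Thus $b=0$ when $Z$ is a torus. In general $b\leq 2h-4$, where $h$ is the Coxeter number of $G$ (Remark \ref{CoxRmk}).

\begin{thm}\label{MainThm}
Let $M$ be a non-trivial connected semisimple subgroup of a connected simple complex group $G$. The following are equivalent.
\begin{enumerate}
\item $M$ satisfies \SF{n} for every $n\geq3$.
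\item $M$ satisfies \SF{n} for some $n\geq b+3$.
\item One of the following holds:
\begin{enumerate}
\item[(a)] $M$ is root-graded;
\item[(b)] $\m=\mathfrak{sl}(V)$ with $\dim V=3$, and $\g=\mathfrak{sl}(E)$, where $E\cong V^{\oplus N}\oplus\C^m$ as an $\m$-module and $0<m<N$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rmk}
Condition (a) holds exactly when $\phi$ is isometric (Lemma \ref{IsoLemma}), so it covers all the examples above. It can be read off from the highest weights of $\g$ (Remark \ref{ListRmk}). In case (b), whose smallest member is $\SL(3)\subset\SL(7)$, the map $\phi$ repeats each eigenvalue $N$ times and inserts $m$ zeros. The position of the zeros depends on the sign of the middle eigenvalue, so $\phi$ is not linear.
\end{rmk}

In particular the two requirements in the definition of a sub-eigencone are almost equivalent.

\begin{cor}\label{MainCor}
Let $M\subseteq G$ be as in Theorem \ref{MainThm}.
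\begin{enumerate}
\item Apart from the family \textup{(b)}, $M$ is strongly functorial if and only if $\phi$ is an isometric embedding.
\item If $M$ contains a regular semisimple element of $G$, then $M$ satisfies \SF{3} if and only if it is root-graded. In particular no proper subgroup of maximal rank satisfies \SF{3}.
\end{enumerate}
\end{cor}

\subsection{Methods}

For a root-graded subgroup we show that the Schubert intersection behind each facet of $\econe{n}{M}$ stays transverse in $G$. We use tangent spaces as in \cite{BEL,BK06}. The dimension count is made separately for long and short roots, by comparing $M$ with its dual group. This extends the comparison of types B and C used in \cite{BK10,SCH}. Examples that come from real forms of $G$ can also be obtained by combining \cite{OS} with \cite{KLM1}. The family (b) is handled by Weyl's inequalities.

The converse is the main part of the paper. Suppose $\gamma$ is a weight of $\g$ that is not a multiple of a root of $M$. We consider a flat polygon with two long, nearly opposite sides, whose eigenvalues lie on the two sides of the wall $\gamma^\perp$. Near this polygon $\econe{n}{M}$ satisfies inequalities of Lidskii--Wielandt type, and \SF{n} forces each of them to come from a maximal parabolic subgroup of $G$. We show that the nilradical of this parabolic must avoid $\gamma$ in a precise sense (Proposition \ref{KeyProp}). On the other hand a nilradical contains the highest root. Playing these facts against each other leaves only the family (b). No classification of the subgroups of $G$ is used.

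\subsection{A fixed number of summands}

One might hope for the same list when a single $n\geq3$ is fixed. This is false, and the bound $b+3$ is optimal up to a factor of two.

\begin{thm}\label{FixedThm}
Let $M=\SL(V)$ with $\dim V=3$, and let $n\geq3$.
\begin{enumerate}
\item For any $M$-module $U$ and any $N>(n-1)\dim U$, the subgroup $M\subseteq\SL(V^{\oplus N}\oplus U)$ satisfies \SF{n}.
\item The subgroup $M\subset\SL(V^{\oplus N}\oplus V^*)$ has $b=2N-2$. It satisfies \SF{n} for $n\leq N$, and fails it for $n\geq 2N+1$.
\end{enumerate}
\end{thm}

We do not classify the subgroups that satisfy \SF{n} only for some $n<b+3$. By part (1), every representation of $\SL(3)$ would occur as a summand in such a classification.

\subsection{Outline}
\begin{itemize}
\item Section \ref{EigSec} recalls the inequalities of the eigencone.
\item Section \ref{SuffSec} shows that the subgroups (a) and (b) are strongly functorial.
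\item Section \ref{WallSec} derives the necessary condition from crossing a wall.
\item Section \ref{ProofSec} carries out the classification and proves the results above.
\end{itemize}

\subsection{Notation}

Fix maximal compact subgroups $K_M\subseteq K$ and Cartan subspaces $\h_M\subseteq\h\subset i\mathfrak{k}$, each the real span of the coroots. An invariant inner product identifies these spaces with their duals. Restriction of weights is then the orthogonal projection $\pi:\h\to\h_M$. The Weyl groups are $W$ and $W_M$, and chambers are closed. A \emph{vertex} is a $W$-conjugate of a fundamental weight of $G$. For $x\in\h$, let $\p(x)$ and $\uu(x)$ be the sums of the non-negative and of the positive eigenspaces of $\operatorname{ad}x$ on $\g$.

The simple roots, simple reflections and fundamental weights of $M$ are $\beta_i$, $s_i$ and $\nu_i$, numbered as in \cite{BOU}. For simple $M$, the highest root and the highest short root are $\theta$ and $\theta_s$. We write $\mu\leq\mu'$ if $\mu'-\mu$ is a non-negative real combination of the $\beta_i$.

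Let $\Sigma$ be the set of non-zero weights of $\h_M$ on $\g$, so that $\g=\z\oplus\bigoplus_{\delta\in\Sigma}\g_\delta$. Put $\g_{[\gamma]}=\bigoplus_{t>0}\g_{t\gamma}$. A non-zero element of $\h_M$ is \emph{good} if it is a real multiple of a root of $M$, and \emph{bad} otherwise. It is \emph{generic} if no $\delta\in\Sigma$ vanishes on it, in which case its centralizer is $Z$.

\section{The additive eigencone and its inequalities}\label{EigSec}

In this section we put the standard description of the eigencone in a form that does not single out a chamber.

\subsection{Solvable tuples}

Let $O_\mu$ be the $K$-orbit of $\mu\in\h$. A tuple $\vec\mu\in\h^n$ is \emph{$G$-solvable} if there are $A_i\in O_{\mu_i}$ with $\sum A_i=0$. The eigencone is the set of dominant solvable tuples, and for semisimple $G$ and $n\geq3$ it has full dimension. Condition \SF{n} says that every $G$-solvable tuple in $\h_M^n$ is $M$-solvable.

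\begin{thm}[{\cite[Theorems 1.1 and 1.2]{KLM1}, \cite{KLM2}}]\label{KLMThm}
The set of solvable tuples depends only on the Euclidean space $\h$ and the action of $W$ on it.
\end{thm}

This also holds for reductive groups, since the central components only need to have sum zero.

\subsection{The inequalities}

For $0\neq x\in\h$, the orbit $O_x$ is the flag variety of the parabolic $\p(x)$, and has complex dimension $\dim\uu(x)$. Given a chamber $c$, consider the Borel subgroup whose roots are negative on the interior of $c$. Let $X(x,c)\subseteq O_x$ be the closure of the orbit of $x$ under this subgroup, and let $\sigma(x,c)$ be its cohomology class. Then
\begin{equation}\label{codim}
\operatorname{codim}X(x,c)=\#\{\text{roots }\alpha:\ \alpha(x)>0,\ \alpha<0\text{ on the interior of }c\}.
\end{equation}
In particular $\sigma(x,c)=1$ if $x\in c$. The classes $\sigma(x,c)$ and $\sigma(x,-c)$ are Poincar\'e dual.

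\begin{thm}[{\cite{BS}; see \cite[Theorem 1.1]{KUM}}]\label{IneqThm}
Let $G$ be semisimple, let $c_1,\dots,c_n$ be chambers, and let $\mu_i\in c_i$. Then $\vec\mu$ is solvable if and only if $\sum_i\ip{x}{w_i\mu_i}\geq0$ whenever $x$ is a vertex, $w_i\in W$, and $\prod_i\sigma(x,w_ic_i)$ is a positive multiple of the class of a point.
\end{thm}

We also need the well-known necessity of the inequalities for arbitrary $x$, with its case of equality.

\begin{lemma}\label{TightLemma}
Suppose that $\prod_i\sigma(x,c_i)\neq0$. Let $\mu_i\in c_i$, and let $A_i\in O_{\mu_i}$ have sum zero. Then $\sum_i\ip{x}{\mu_i}\geq0$. If equality holds, there is a $y\in O_x$ such that each pair $(y,A_i)$ is $K$-conjugate to $(x,\mu_i)$.
\end{lemma}

\begin{proof}
For $\mu\in c$, the function $f=\ip{\cdot}{\mu}$ on $O_x$ has gradient flow $\exp(t\mu)$. This flow takes the Bruhat cell of $x'\in Wx$ to the orbit of $x'$ under the stabilizer $K_\mu$. If the cell lies in $X(x,c)$, then $x'$ is reached from $x$ by reflections that either lower $f$ or fix $\mu$. So $f\leq\ip{x}{\mu}$ on $X(x,c)$, with equality only on $K_\mu x$.

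Write $A_i=k_i\mu_i$ with $k_i\in K$. Since the product is non-zero, the translates $k_iX(x,c_i)$ have a common point $y$. Then $0=\sum\ip{y}{A_i}\leq\sum\ip{x}{\mu_i}$, and equality forces $k_i^{-1}y\in K_{\mu_i}x$ for all $i$.
\end{proof}

\subsection{The map of dominant chambers}

\begin{lemma}\label{IsoLemma}
The map $\phi$ is an isometric embedding if and only if $M$ is root-graded. In that case every chamber of $M$ lies in a chamber of $G$.
\end{lemma}

\begin{proof}
We have $|\phi(\lambda)-\phi(\mu)|=|\lambda-\mu|$ exactly when $\lambda$ and $\mu$ share a chamber of $G$. So $\phi$ is isometric exactly when no $\delta\in\Sigma$ changes sign on $\h_{M,+}$. As $\Sigma$ is $W_M$-invariant, this says that no $\delta$ changes sign on any chamber of $M$, that is, each $\delta^\perp$ is a root hyperplane of $M$.
\end{proof}

\section{Strongly functorial subgroups}\label{SuffSec}

In this section we prove that (3) implies (1) in Theorem \ref{MainThm}.

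\subsection{Root-graded subgroups}

We will use the following observation. If invertible Hermitian operators $A_1,\dots,A_n$ on a space $U$ have sum zero, then their positive subspaces have intersection zero, and so do their negative subspaces. In particular the $A_i$ have at least $\dim U$ negative eigenvalues in total.

\begin{prop}\label{GradedProp}
A root-graded subgroup satisfies \SF{n} for all $n\geq3$.
\end{prop}

\begin{proof}
Fix a facet of $\econe{n}{M}$ that is not contained in the boundary of $\h_{M,+}^n$. It is enough to show that its inequality holds for all $G$-solvable tuples in $\h_{M,+}^n$. By Theorem \ref{IneqThm} the inequality has the form $\sum\ip{\xi}{w_i\lambda_i}\geq0$. Here $\xi$ is a fundamental weight of $M$, $w_i\in W_M$, and the classes $\sigma^M(\xi,c_i)$ of $M$, with $c_i=w_i\h_{M,+}$, multiply to a positive multiple of a point.

Choose a point $\vec\lambda$ of the facet with every $\lambda_i$ regular for $M$, and put $\mu_i=w_i\lambda_i$. Let $L$ be the centralizer of $\xi$ in $M$. By Lemma \ref{TightLemma} there are $l_i\in K_M\cap L$ such that the elements $A_i=l_i\mu_i$ have sum zero. For a good weight $\delta$ put
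\[
e(\delta)=\#\{i:\delta(\mu_i)<0\}-1.
\]
By \eqref{codim}, the sum of $e(\beta)$ over the roots $\beta$ of $M$ with $\beta(\xi)>0$ is zero. These roots all lie in one simple factor of $M$.

We claim that the sum is zero for each root length separately. Suppose there are two lengths, with squared ratio $q\in\{2,3\}$. For $t>0$, let $e_\ell(t)$ and $e_s(t)$ be the sums of $e(\beta)$ over the long and over the short roots with $\beta(\xi)=t$. The observation above, applied to the $t$-eigenspace of $\operatorname{ad}\xi$ in $\m$, gives $e_\ell(t)+e_s(t)\geq0$. The sum over all $t$ is zero, so
\[
e_\ell(t)+e_s(t)=0\quad\text{for all }t>0.
\]
Multiplying the short roots of the factor by $q$ gives the root system of a group $M'$ with the same Weyl group. By Theorem \ref{KLMThm}, $\vec\mu$ is solvable for the centralizer of $\xi$ in $M'$. The same argument in $M'$ gives $e_\ell(qt)+e_s(t)=0$. Thus $e_\ell(qt)=e_\ell(t)$ for all $t$. Since $e_\ell$ has finite support, $e_\ell=e_s=0$, proving the claim.

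For a root $\beta$ of the factor, $\dim\g_{[\beta]}$ depends only on the length of $\beta$. Since $M$ is root-graded, the claim shows that the sum of $e(\pi(\alpha))$ over the roots $\alpha$ of $G$ with $\alpha(\xi)>0$ is zero. None of these roots vanishes on any $\mu_i$. Choose chambers $\tilde c_i\supseteq c_i$ of $G$. By \eqref{codim}, the codimensions of the $X(\xi,\tilde c_i)$ add up to $\dim O_\xi$.

The translate $l_iX(\xi,\tilde c_i)$ is smooth at $\xi$, and its tangent space there is the negative subspace of $\operatorname{ad}A_i$ on $\uu(-\xi)$. These subspaces have intersection zero, so the translates meet transversally at $\xi$. A transverse intersection point survives a small generic translation, so $\prod\sigma(\xi,\tilde c_i)\neq0$ by Kleiman's theorem. Lemma \ref{TightLemma} now gives the inequality for $G$-solvable tuples.
\end{proof}

\subsection{Subgroups of type $\mathrm{A}_2$}

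\begin{prop}\label{SL3Prop}
Let $\dim V=3$ and $E=V^{\oplus N}\oplus U$, where $U$ is an $\SL(V)$-module. Then $\SL(V)\subseteq\SL(E)$ satisfies \SF{n} in each of the following cases:
\begin{enumerate}
\item $U$ is trivial and $\dim U<N$;
\item $(n-1)\dim U<N$;
\item $U=V^*$ and $n\leq N$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\lambda_i=(\lambda_{i,1}\geq\lambda_{i,2}\geq\lambda_{i,3})$. By Theorem \ref{IneqThm}, $\econe{n}{\SL(3)}$ is cut out by the inequalities
\[
\sum_i\lambda_{i,j_i}\geq0,\qquad\text{where }\sum_i(j_i-1)=2,
\]
and by the same inequalities for the negated spectra. Negation preserves solvability, so we need only check the first kind.

Let $A_i$ be Hermitian operators on $E$ with spectra $\phi(\lambda_i)$ and sum zero. Let $u_i$ be the number of eigenvalues of $\lambda_i$ on $U$ that exceed $\lambda_{i,j_i}$. The eigenvectors of $A_i$ with eigenvalue at most $\lambda_{i,j_i}$ span a subspace of codimension at most $(j_i-1)N+u_i$. If $\sum u_i<N+\dim U$, these codimensions add up to less than $\dim E$. The subspaces then share a unit vector $v$, and $0=\sum\ip{A_iv}{v}\leq\sum\lambda_{i,j_i}$.

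In case (1), $u_i=0$ unless $j_i>1$, so $\sum u_i\leq2\dim U$. In case (2), $\sum u_i\leq n\dim U$. In case (3), the relations $-\lambda_{i,2}\leq\lambda_{i,1}$ and $-\lambda_{i,1}\leq\lambda_{i,2}$ give $u_i\leq j_i$, so $\sum u_i\leq n+2$. In each case the required bound holds.
\end{proof}

\section{Crossing a bad wall}\label{WallSec}

In this section $G$ is simple and $M$ has rank at least two. We derive from \SF{n} a condition on the maximal parabolics of $G$.

\subsection{Adapted vertices}

We call $x\in\h$ \emph{adapted} to $\zeta\in\h$ if the two share a chamber. Equivalently, $\ip{x}{\zeta}\geq\ip{x}{w\zeta}$ for all $w\in W$. Equivalently again, the number
\[
I(x,\zeta)=\#\{\text{roots }\alpha:\ \alpha(x)>0>\alpha(\zeta)\}
\]
is zero. If $\zeta\in\h_{M,+}$ is generic and $x$ is adapted to $\zeta$, then $\pi(x)$ is dominant for $M$, because $s_i\zeta\in W\zeta$ for all $i$.

\begin{lemma}\label{InvLemma}
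Let $\zeta\in\h_M$ be generic, and let $x$ be a vertex not adapted to $\zeta$. Then $\dim(\uu(x)\cap\z)\leq b\cdot I(x,\zeta)$.
\end{lemma}

\begin{proof}
Choose a positive system of $G$ such that $\zeta$ is dominant and $x$ is dominant for $Z$. Denote its simple roots and fundamental weights by $\alpha_l$ and $\omega_l$. Write $x=w\omega_j$ with $w$ of minimal length, so that $w\neq1$. The positive roots made negative by $w^{-1}$ are those that are negative at $x$. They are not roots of $Z$, and there are $I(x,\zeta)$ of them. Moreover $w$ is a product of reflections in these roots.

It suffices to show that no root $\alpha$ of $Z$ with $\alpha(x)>0$ is orthogonal to all of them. Such an $\alpha$ would be positive and fixed by $w$. Then $\alpha(\omega_j)>0$, so $\alpha_j$ is in the support of $\alpha$. This support consists of simple roots of $Z$, which $w^{-1}$ sends to positive roots. Comparing heights in $w^{-1}\alpha=\alpha$, we see that $w^{-1}$ permutes the support. Hence $w\alpha_j>0$. By minimality $w\alpha_l>0$ for all $l\neq j$ as well, so $w=1$, a contradiction.
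\end{proof}

\begin{rmk}\label{CoxRmk}
Fix a root $\alpha$ of $G$. Since $W$ acts irreducibly, the integers $4\cos^2\angle(\alpha,\alpha')$, for $\alpha'$ a positive root, have sum $2h$. The term with $\alpha'=\pm\alpha$ is $4$. Hence $b\leq2h-4$.
\end{rmk}

\subsection{Admissible vertices}

Fix a node $k$ of the Dynkin diagram of $M$. Let $L_k\subset M$ be the centralizer of $\nu_k$, and let $W_k$ be its Weyl group.

\begin{defin}
A generic $\zeta\in\h_{M,+}$ is \emph{$k$-close} if $\beta_k(\zeta)<|\delta(\zeta)|$ for all $\delta\in\Sigma\setminus\R\beta_k$. For such $\zeta$, a vertex $x$ is \emph{admissible for $(k,\zeta)$} if it is adapted to $\zeta$ and $\pi(x)\in\R_{>0}\,\nu_k$. We write $\n(x)$ for the largest $\z$-submodule of $\uu(x)$.
\end{defin}

There are $k$-close points arbitrarily near any dominant point of the wall $\beta_k=0$, in particular near $\nu_l$ for $l\neq k$. Below, ``near'' means sufficiently near. The average of $W_k\zeta$ is a positive multiple of $\nu_k$.

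If $F$ is an irreducible $G$-module, the top eigenspace of $\zeta$ on $F$ is an irreducible $Z$-module. So $\h_M$ acts on it by a single dominant weight, which we call the \emph{$\zeta$-top weight} of $F$.

\begin{lemma}\label{AdmLemma}
Let $x$ be admissible for $(k,\zeta)$.
\begin{enumerate}
\item The vertex $x$ is adapted to each point of $W_k\zeta$, so every non-zero weight of $\h_M$ on $\uu(x)$ is positive on $W_k\zeta$. If $\delta\in\Sigma$ is positive at some point of $W_k\zeta$, then $\g_\delta$ normalizes $\uu(x)$ and $\n(x)$. In particular both are $L_k$-modules.
\item If $\n(x)\neq0$, then $\n(x)$ contains the top eigenspaces of $\zeta$ and of $\nu_k$ on $\g$.
\item Suppose $\n(x)=0$. If $G$ is not of type $\mathrm{A}$, the $\zeta$-top weight of $\g$ is a positive multiple of $\nu_k$. If $\g=\mathfrak{sl}(E)$, the same is true of the $\zeta$-top weight of $E$ or of $E^*$.
\end{enumerate}
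\end{lemma}

\begin{proof}
(1) For $w\in W_k$ we have $\ip{x}{w\zeta}=\ip{x}{\zeta}$, since $W_k$ fixes $\pi(x)$. So $x$ is adapted to $w\zeta$. If $\delta(w\zeta)>0$, then $\g_\delta\subseteq\p(x)$. Thus $\g_\delta$ normalizes $\uu(x)$, and $[\g_\delta,\n(x)]$ is a $\z$-submodule of $\uu(x)$. This applies to all roots of $L_k$.

(2) Any $\delta\in\Sigma$ with $\delta(\nu_k)\geq0$ is positive somewhere on $W_k\zeta$. So by (1), $\n(x)$ is a module over both $\p(\zeta)$ and $\p(\nu_k)$. A non-zero submodule of $\g$ over a parabolic subalgebra contains the highest root space. It therefore contains the whole top eigenspace, which is irreducible under the Levi factor.

(3) Choose a positive system in which $\zeta$ is dominant and $x=\omega_j$, and let $\Theta$ be its highest root. The top eigenspace of $\zeta$ is a $\z$-module, so it contains a root $\alpha$ with $\alpha(x)=0$. Then $\Theta-\alpha$ is a combination of simple roots of $Z$ in which $\alpha_j$ occurs. Let $D$ be the component of the Dynkin diagram of $Z$ containing $\alpha_j$. The corresponding simple factor acts non-trivially on the top eigenspace, so $\ip{\Theta}{\alpha_i}>0$ for some $\alpha_i\in D$.

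For $\alpha_l\in D$ we have $\pi(\alpha_l)=0$. Hence $\pi(\omega_l)$ is a positive combination of the $\pi(\omega_{l'})$, where $l'$ runs over all neighbours of $l$ in the diagram of $G$. These projections are dominant, and $\R_{\geq0}\,\nu_k$ is an extremal ray of the dominant cone. Moving through $D$ from $j$ to $i$, we get $\pi(\omega_i)\in\R_{\geq0}\,\nu_k$. It is non-zero because $\ip{\omega_i}{\zeta}>0$. Outside type A, $\Theta$ is a multiple of $\omega_i$. In type A, $\omega_i$ is the highest weight of $E$ or of $E^*$.
\end{proof}

\subsection{The necessary condition}

\begin{prop}\label{KeyProp}
Suppose that $M$ satisfies \SF{n} for some $n\geq b+3$, and let $\zeta$ be $k$-close. Then admissible vertices for $(k,\zeta)$ exist. For every bad $\gamma\in\Sigma$, there is an admissible vertex $x$ such that
\begin{equation}\label{key}
\n(x)\cap\g_{[\gamma]}=0\qquad\text{and}\qquad\dim(\uu(x)\cap\g_{[\gamma]})\leq\dim(\uu(x)\cap\z).
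\end{equation}
\end{prop}

\begin{proof}
If $\gamma$ is negative somewhere on $W_k\zeta$, then every admissible vertex satisfies \eqref{key}, by Lemma \ref{AdmLemma}(1). By the same lemma, \eqref{key} is unchanged when $\gamma$ is replaced by a $W_k$-conjugate. So we may assume that $\gamma(\zeta)>0$ and $\ip{\gamma}{\beta_i}\leq0$ for $i\neq k$. It follows that $\ip{\gamma}{\beta_k}>0$.

Choose $p\in\h_M$ such that the elements of $\Sigma$ vanishing at $p$ are exactly the multiples of $\gamma$. To prove only the existence of admissible vertices, take $p$ generic instead, and read $\g_{[\pm\gamma]}$ as zero below. In both cases $p$ is regular for $M$. For small $\varepsilon>0$ put
\[
\mu_1=-p-\varepsilon\zeta,\qquad\mu_2=p-\varepsilon\zeta,\qquad\mu_3=\dots=\mu_n=\frac{2\varepsilon}{n-2}\,\zeta.
\]
These are generic and have sum zero. Let $Y$ be the set of vertices $y$ for which there are chambers $c_i\ni\mu_i$ of $G$ with $\prod\sigma(y,c_i)\neq0$.

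\emph{Step 1: $\nu_k$ is a non-negative combination of elements of $\pi(Y)$.}
Fix chambers $c_i\ni\mu_i$. Since $\mu_i$ is generic, $c_i$ contains all points of $\h_M$ near $\mu_i$. Consider an inequality $\sum\ip{x}{w_i\mu_i}\geq0$ of Theorem \ref{IneqThm} that is an equality at $\vec\mu$. Apply Lemma \ref{TightLemma} with $A_i=\mu_i$. It gives $y$ such that $(y,\mu_i)$ is $K$-conjugate to $(x,w_i\mu_i)$ for each $i$. Then $y$ commutes with $\mu_1$, so after conjugating by $K\cap Z$ we have $y\in\h$. Pairs in $\h$ that are $K$-conjugate are $W$-conjugate. So there are $v_i\in W$ with $v_ix=y$ and $v_iw_i\mu_i=\mu_i$. The element $v_iw_i$ then fixes $\h_M$ pointwise. Hence $y\in Y$, and for $\vec\mu'\in\h_M^n$ the inequality reads $\ip{y}{\sum\mu_i'}\geq0$.

It follows that a tuple $\vec\mu'\in\h_M^n$ near $\vec\mu$ is $G$-solvable if $\ip{y}{\sum\mu_i'}\geq0$ for all $y\in Y$. By \SF{n} it is then $M$-solvable. Now $\mu_1'$ and $\mu_2'$ lie in opposite chambers $-c$ and $c$ of $M$, and the other $\mu_i'$ are dominant. Since $\sigma^M(\nu_k,-c)\,\sigma^M(\nu_k,c)\neq0$, Lemma \ref{TightLemma} gives $\ip{\nu_k}{\sum\mu_i'}\geq0$. Step 1 follows from Farkas' lemma.

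\emph{Step 2: every $y\in Y$ is adapted to $\zeta$.}
Put $I=I(y,\zeta)$, $u_0=\dim(\uu(y)\cap\z)$ and $u_\pm=\dim(\uu(y)\cap\g_{[\pm\gamma]})$. Let $u'$ be the number of roots of $\uu(y)$ that do not vanish at $p$. Then
\[
\dim O_y=u'+u_++u_-+u_0,\qquad I(y,\mu_1)+I(y,\mu_2)=u'+2u_+.
\]
By \eqref{codim}, $X(y,c_i)$ has codimension at least $I(y,\mu_i)$. The product of the classes is non-zero, so
\begin{equation}\label{count}
u_+-u_-+(n-2)I\leq u_0.
\end{equation}
Suppose $I>0$. Lemma \ref{InvLemma} gives $u_0\leq(n-3)I$, so $I\leq u_-$. As $\gamma(\zeta)>0$, every root counted by $u_-$ is counted by $I$. Thus all roots counted by $I$ lie over the ray of $-\gamma$. This means that $\p(y)$ contains $\g_\delta$ whenever $\delta(\zeta)>0$ and $\delta\notin\R_{>0}\gamma$.

Now let $\delta\in\Sigma\cap\R_{>0}\gamma$. Since $\ip{\delta}{\beta_k}>0$, the representation theory of $\mathfrak{sl}(2)$ gives $\g_\delta=[\g_{\beta_k},\g_{\delta-\beta_k}]$. Neither $\beta_k$ nor $\delta-\beta_k$ is on the ray of $\gamma$, and both are positive at $\zeta$ because $\zeta$ is $k$-close. So $\g_\delta\subseteq\p(y)$ as well. Hence $I=0$, a contradiction.

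By Step 2 all elements of $\pi(Y)$ are dominant. By Step 1, one of them spans the extremal ray through $\nu_k$. This gives an admissible $x\in Y$. For it $I=u_-=0$, so \eqref{count} is the second assertion of \eqref{key}.

\emph{Step 3: $\n(x)\cap\g_{[\gamma]}=0$.}
There are chambers $c_1\ni\mu_1$ and $c_2\ni\mu_2$ with $\sigma(x,c_1)\sigma(x,c_2)\neq0$. Let $w\in W$ map $-c_1$ to $c_2$. Both of these chambers contain $p$, so $wp=p$. The pair $(\mu_1,-w\mu_1)\in c_1\times c_2$ is solvable, so Lemma \ref{TightLemma} gives $\ip{x}{w\zeta}\geq\ip{x}{\zeta}$. Hence $x$ is adapted to $w\zeta$.

Suppose $\n(x)\cap\g_{[\gamma]}\neq0$. This space is a sum of root spaces, so it meets some simple ideal $\s$ of the centralizer of $p$. Order the roots of $\s$ by the chamber $-c_2$. Then $\zeta$ is dominant for $\s$, since $-p+\varepsilon\zeta\in-c_2$. Also $w\zeta$ is antidominant, since $p+\varepsilon w\zeta\in c_2$. The component of $\zeta$ in $\s$ is non-zero, and so is that of $w\zeta$, because $w$ lies in the Weyl group of the centralizer of $p$. Thus the highest root $\alpha$ of $\s$ has $\alpha(w\zeta)<0$, which forces $\alpha(x)\leq0$.

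But $\n(x)\cap\s$ is non-zero. By Lemma \ref{AdmLemma}(1) it is stable under the Borel subalgebra of $\s$, which lies in $\p(\zeta)$. So it contains the root space of $\alpha$, and $\alpha(x)>0$. This contradiction completes the proof.
\end{proof}

\section{The classification and proof of the eigencone theorems}\label{ProofSec}

In this section we turn Proposition \ref{KeyProp} into the list of Theorem \ref{MainThm}.

\subsection{Strings of good weights}

The \emph{$\beta_i$-string} of a dominant integral weight $\mu$ is the sequence $\mu,\mu-\beta_i,\dots,s_i\mu$.

\begin{lemma}\label{StringLemma}
Let $M$ be simple of rank at least two. Let $\mu$ be a dominant integral weight with $\ip{\mu}{\beta_i}>0$ whose $\beta_i$-string consists of good weights. Then $\mu\leq\theta$, or $\mu=2\theta_s$ in type $\mathrm{B}_r$ \textup{(}$r\geq2$\textup{)} or $\mathrm{G}_2$, or $\mu=2\theta$ in type $\mathrm{G}_2$.
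\end{lemma}

\begin{proof}
Write $\mu=a\eta$ with $\eta$ a dominant root. The roots in the plane of $\eta$ and $\beta_i$ form a system of type $\mathrm{A}_2$, $\mathrm{B}_2$ or $\mathrm{G}_2$. The closed sector between $\eta$ and $s_i\eta$ contains respectively two, three or three rays through roots. The $a\ip{\eta}{\beta_i^\vee}+1$ terms of the string lie on distinct such rays. So $a\leq1$, unless $\ip{\eta}{\beta_i^\vee}=1$ and the plane has type $\mathrm{B}_2$ or $\mathrm{G}_2$, in which case $a\in\{1,2\}$. For a plane of type $\mathrm{B}_2$ this needs $\eta=\theta_s$ and $\beta_i$ long, which happens only in type $\mathrm{B}_r$.
\end{proof}

\begin{rmk}\label{ListRmk}
In type $\mathrm{G}_2$ the module of highest weight $2\theta$ has the bad weight $\theta+\theta_s$. So a simple subgroup of rank at least two is root-graded exactly when each non-zero highest weight of $\g$ is $\theta$, or $\theta_s$, or $\theta/2$ in type $\mathrm{C}_r$, or $2\theta_s$ in type $\mathrm{B}_r$ or $\mathrm{G}_2$. Here $\mathrm{B}_2=\mathrm{C}_2$. Subgroups of rank one are always root-graded.
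\end{rmk}

\subsection{Bounding the weights}

From here to the end of Section \ref{TypeASub} we assume that $M$ satisfies \SF{n} for some $n\geq b+3$ and is not root-graded. In particular it has rank at least two. For a vertex $x$, the spaces $\uu(x)$ and $\uu(-x)$ generate $\g$. So the weights of $\uu(x)$ generate the same group as $\Sigma$.

\begin{lemma}
The group $M$ is simple.
\end{lemma}

\begin{proof}
Suppose $\m=\m_1\oplus\m_2$ with both ideals non-zero, and let $k$ be a node of $\m_1$. Choose a dominant $\eta\in\h_{M_2}$ at which no weight with non-zero restriction to $\h_{M_2}$ vanishes. Each such weight takes both signs on $W_k\eta$, since this orbit has sum zero. It also takes both signs on $W_k\zeta$, for a $k$-close $\zeta$ near $\eta$. Let $x$ be admissible for $(k,\zeta)$. By Lemma \ref{AdmLemma}(1) the weights of $\uu(x)$ vanish on $\h_{M_2}$. Then so does all of $\Sigma$, which is absurd.
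\end{proof}

Call $(k,\zeta)$ \emph{non-degenerate} if $\n(x)\neq0$ for every admissible $x$, and \emph{degenerate} otherwise. Let $\Sigma_k$ be the set of elements of $\Sigma$ that maximize $\ip{\cdot}{\nu_k}$. By Proposition \ref{KeyProp}, a weight that occurs in $\n(x)$ for every admissible $x$ is good. With parts (1) and (2) of Lemma \ref{AdmLemma} this gives the following.

\begin{lemma}\label{NondegLemma}
If $(k,\zeta)$ is non-degenerate, then $\Sigma_k$ consists of good weights. So does the $\beta_i$-string of the $\zeta$-top weight of $\g$, for every $i\neq k$.
\end{lemma}

To control degeneracy, let $F$ be an irreducible $G$-module. Say that $k$ is \emph{$F$-pointed} if the only weight of $\h_M$ on $F$ that maximizes $\nu_k$ is a multiple of $\nu_k$.

\begin{lemma}\label{PointLemma}
If the $\zeta$-top weight of $F$ is a positive multiple of $\nu_k$, then $k$ is $F$-pointed. If moreover $\zeta$ is near $\nu_l$ with $l\neq k$, then this weight also maximizes $\nu_l$, so $l$ is not $F$-pointed.
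\end{lemma}

\begin{proof}
The weight is the unique maximizer of each point of $W_k\zeta$, hence of their average. The second statement holds by continuity.
\end{proof}

\begin{lemma}\label{BoundLemma}
Suppose that $\nu_k$ is bad and $\Sigma_k$ consists of good weights. Then $\theta\in\Sigma_k$. Hence $\ip{\delta}{\nu_k}<\ip{\theta}{\nu_k}$ for every bad $\delta\in\Sigma$.
\end{lemma}

\begin{proof}
Take a dominant $\mu\in\Sigma_k$. Being good, it is not a multiple of $\nu_k$, so $\ip{\mu}{\beta_i}>0$ for some $i\neq k$. Its $\beta_i$-string lies in $\Sigma_k$. Types $\mathrm{B}_2$ and $\mathrm{G}_2$ have no bad fundamental weights. So by Lemma \ref{StringLemma}, either $\mu\leq\theta$, or $\mu=2\theta_s$ in type $\mathrm{B}_r$ with $k\geq3$. In both cases $\ip{\mu}{\nu_k}\leq\ip{\theta}{\nu_k}$.
\end{proof}

In type $\mathrm{A}_r$, let $\epsilon_1=\nu_1,\dots,\epsilon_{r+1}=-\nu_r$ be the weights of the standard module.

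\begin{lemma}\label{ArLemma}
Suppose that $M$ has type $\mathrm{A}_r$ and that $\Sigma$ consists of the roots and the weights $\pm\epsilon_i$. If $\zeta$ is $(r-1)$-close and near $\nu_r$, then $(r-1,\zeta)$ is degenerate.
\end{lemma}

\begin{proof}
Suppose not, and let $x$ be admissible. The root $\epsilon_1-\epsilon_r$ lies in $\Sigma_{r-1}$, so $\n(x)$ contains the corresponding root vector $v\in\m$. Since $\epsilon_r(\zeta)>0$, the space $\g_{\epsilon_r}$ normalizes $\n(x)$. Therefore $\n(x)\supseteq[v,\g_{\epsilon_r}]=\g_{\epsilon_1}$. This holds for every admissible $x$, and $\epsilon_1$ is bad, contradicting Proposition \ref{KeyProp}.
\end{proof}

\subsection{The case where $G$ is not of type $\mathrm{A}$, or $-1\in W_M$}

We show that this case cannot occur. Here a degenerate pair $(k,\zeta)$ makes the $\zeta$-top weight of $\g$ a positive multiple of $\nu_k$. This is Lemma \ref{AdmLemma}(3), noting that $E\cong E^*$ as $M$-modules when $-1\in W_M$.

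\begin{lemma}\label{AllGood}
In this case every $\Sigma_k$ consists of good weights.
\end{lemma}

\begin{proof}
Choose $l\neq k$ and a $k$-close $\zeta$ near $\nu_l$. If $(k,\zeta)$ is non-degenerate, apply Lemma \ref{NondegLemma}. Otherwise Lemma \ref{PointLemma} shows that $\Sigma_k\subseteq\Sigma_l$ and that $l$ is not $\g$-pointed. Then every pair $(l,\zeta')$ is non-degenerate, so $\Sigma_l$ consists of good weights.
\end{proof}

Fix a bad dominant $\delta\in\Sigma$. By Lemmas \ref{BoundLemma} and \ref{AllGood}, the coefficient of $\beta_k$ in $\delta$ is smaller than in $\theta$ whenever $\nu_k$ is bad. We go through the types of $M$, using the tables in \cite{BOU}.

\emph{Types $\mathrm{E}_8$ and $\mathrm{F}_4$.} Every non-zero dominant weight other than $\theta_s$ is $\geq\theta$. So there is no such $\delta$.

\emph{Types $\mathrm{D}_r$ \textup{(}$r\geq4$\textup{)}, $\mathrm{E}_6$ and $\mathrm{E}_7$.} At the nodes $k$ where $\theta$ has coefficient $1$, the weight $\nu_k$ is bad. Every fundamental weight has coefficient at least $1$ at one of these nodes. Again there is no such $\delta$.

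\emph{Type $\mathrm{A}_r$.} All coefficients of $\delta$ are less than $1$, so $\delta$ is $\nu_1$ or $\nu_r$. By Lemma \ref{BoundLemma} the good weights in $\Sigma$ are the roots. Thus $\Sigma$ is as in Lemma \ref{ArLemma}. But the top weight $\theta$ of $\g$ is not a multiple of $\nu_{r-1}$, so no pair $(r-1,\zeta)$ is degenerate. This is a contradiction.

\emph{Types $\mathrm{B}_r$ and $\mathrm{C}_r$ with $r\geq3$.} Taking $k=r$, the standard coordinates of $\delta$ have sum less than $2$. The only bad possibility is $\delta=(\frac12,\frac12,\frac12)$ in type $\mathrm{B}_3$. So the elements of $\Sigma$ outside the root lattice are the weights $(\pm\frac12,\pm\frac12,\pm\frac12)$. Take a $1$-close $\zeta$ near $\nu_3$. Each of these weights is negative somewhere on $W_1\zeta$. For admissible $x$, the weights of $\uu(x)$ then lie in the root lattice. Hence so does $\Sigma$, a contradiction.

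\emph{Types $\mathrm{B}_2$ and $\mathrm{G}_2$.} Let $\{k,l\}=\{1,2\}$, let $\zeta$ be $k$-close and near $\nu_l$, and let $\mu\in\Sigma_l$ be the $\zeta$-top weight of $\g$. It is dominant and good, so it is a multiple of $\nu_k$ or of $\nu_l$. In the first case its $\beta_k$-string lies in $\Sigma_l$. In the second case $(k,\zeta)$ is non-degenerate, so its $\beta_l$-string is good by Lemma \ref{NondegLemma}. In either case Lemma \ref{StringLemma} applies to $\mu$. Since this holds for both values of $l$, either all of $\Sigma$ is $\leq2\theta_s$, or $M$ has type $\mathrm{G}_2$ and $2\theta$ is the greatest element of $\Sigma$.

In type $\mathrm{B}_2$ the only bad dominant weight $\leq2\theta_s=(2,0)$ is $(\frac32,\frac12)$. It would lie in $\Sigma_2$, contradicting Lemma \ref{AllGood}. In type $\mathrm{G}_2$ there is no bad dominant weight $\leq2\theta_s$. The next lemma removes the one remaining possibility.

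\begin{lemma}
If $M$ has type $\mathrm{G}_2$, then $2\theta$ is not the greatest element of $\Sigma$.
\end{lemma}

\begin{proof}
Suppose it is. Then $\gamma=\theta+\theta_s$ is a bad element of $\Sigma$.

First let $G$ be classical, with natural module $E$. A non-zero sum of two distinct weights of $E$ lies in $\Sigma$. If $E$ had a highest weight other than $0$, $\theta_s$ and $\theta$, it would have both $2\theta_s$ and $\theta$ as weights. This is impossible, as $2\theta_s+\theta\not\leq2\theta$. So $\theta$ is the greatest weight of $E$, and $0$ and $\pm\theta_s$ are weights too.

Let $\zeta$ be $1$-close, and let $x$ be admissible for $(1,\zeta)$. Suppose $\mu-\mu'$ is positive at $\zeta$ or at $s_2\zeta$. Then the eigenvalues of $x$ on $E_\mu$ are at least those on $E_{\mu'}$, by Lemma \ref{AdmLemma}(1). (For opposite weights of an orthogonal group, compare both with $E_0$.) Comparing $\pm\theta$ with $\pm s_2\theta$ in both directions, we see that $x$ acts on $E_\theta$ by its largest eigenvalue $a$, and on $E_{-\theta}$ by its smallest eigenvalue $a'<a$. Either $x<a$ on $E_{-\theta_s}$, or $x=a$ on $E_{\theta_s}$. So $x$ is positive on $\Hom(E_{-\theta_s},E_\theta)$ or on $\Hom(E_{-\theta},E_{\theta_s})$. The projection of either space from $\operatorname{End}E$ to $\g$ is a non-zero $\z$-submodule of $\g_\gamma$. Thus $\n(x)\cap\g_\gamma\neq0$ for every admissible $x$, contradicting Proposition \ref{KeyProp}.

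Now let $G$ be exceptional. The irreducible $M$-modules that can occur in $\g$ are listed below, with their Dynkin indices.
\[
\begin{array}{l|ccccccc}
\text{highest weight}&0&\theta_s&\theta&2\theta_s&\theta+\theta_s&3\theta_s&2\theta\\\hline
\text{dimension}&1&7&14&27&64&77&77\\
\text{index}&0&2&8&18&64&88&110
\end{array}
\]
Let $m=\dim\g_{2\theta}\geq1$. Since $\dim\g\geq77m+14$, either $G=\mathrm{E}_7$ and $m=1$, or $G=\mathrm{E}_8$ and $m\leq3$. Give the roots of $G$ squared length $2$. Then $|\theta|^2=2/d$, where the positive integer $d$ is the Dynkin index of $M$ in $G$. The indices of the summands of $\g$ add up to $2hd$. The ratio of index to dimension is at most $8/7$ outside the last column, and $\m$ itself is a summand. Hence
\begin{equation}\label{index}
2hd\leq\tfrac87\dim\g+22m-8.
\end{equation}

A root $\tau$ of $G$ projects to $2\theta$, so $8/d\leq2$. If $d=4$, then $\tau=2\theta$ and $\theta^\vee=2\tau$. All weights of $\g$ would then be even on $\theta^\vee$, whereas $\beta_2(\theta^\vee)=1$. So $d\geq5$. If $m\geq2$, two distinct roots project to $2\theta$. Their sum has squared length at most $6$, so $32/d\leq6$ and $d\geq6$. Now \eqref{index} fails in every case. For $\mathrm{E}_7$ its two sides are $\geq180$ and $166$. For $\mathrm{E}_8$ they are $\geq300$ and $<298$ if $m=1$, and $\geq360$ and $<342$ if $m\geq2$.
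\end{proof}

\subsection{The case where $\g=\mathfrak{sl}(E)$ and $-1\notin W_M$}\label{TypeASub}

Now $M$ has type $\mathrm{A}_r$ with $r\geq2$, type $\mathrm{D}_r$ with $r\geq5$ odd, or type $\mathrm{E}_6$.

\begin{lemma}\label{StdLemma}
Suppose that $(k,\zeta)$ is non-degenerate and $\nu_k$ is bad. Then $M$ has type $\mathrm{A}_r$. After possibly replacing $E$ by $E^*$, we have $E\cong V^{\oplus N}\oplus\C^m$ with $m>0$, where $V$ has highest weight $\nu_1$.
\end{lemma}

\begin{proof}
Let $\mu\neq0$ be a highest weight of $E$, and let $\mu^*$ be the dual highest weight. Then $\mu+\mu^*$ is a dominant element of $\Sigma$ in the root lattice, so it is $\geq\theta$. By Lemmas \ref{NondegLemma} and \ref{BoundLemma}, it lies in $\Sigma_k$, is good, and therefore equals $\theta$. In types D and E the root $\theta$ is a fundamental weight. So $M$ has type $\mathrm{A}_r$ and $\mu\in\{\nu_1,\nu_r\}$. If both occurred, $\Sigma$ would contain the bad weights $2\nu_1$ and $2\nu_r$. Their average is $\theta$, contradicting Lemma \ref{BoundLemma}. Finally $m>0$, because $M$ is not root-graded.
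\end{proof}

\begin{lemma}
The group $M$ has type $\mathrm{A}_2$.
\end{lemma}

\begin{proof}
Otherwise there are three nodes whose fundamental weights are bad. To each, attach the set of $F\in\{E,E^*\}$ for which it is $F$-pointed. Among any three subsets of a two-element set, one is contained in another. So there are two such nodes $k\neq l$ such that $l$ is $F$-pointed whenever $k$ is. Take a $k$-close $\zeta$ near $\nu_l$. By Lemmas \ref{AdmLemma}(3) and \ref{PointLemma}, $(k,\zeta)$ is non-degenerate.

Lemma \ref{StdLemma} now shows that $M$ has type $\mathrm{A}_r$, with $r\geq3$, and that $\Sigma$ is as in Lemma \ref{ArLemma}. The top weights of $E$ and $E^*$ are $\nu_1$ and $\nu_r$, and neither is a multiple of $\nu_{r-1}$. So no pair $(r-1,\zeta')$ is degenerate, contradicting Lemma \ref{ArLemma}.
\end{proof}

\begin{prop}\label{FinalProp}
The pair $M\subset G$ belongs to the family \textup{(b)} of Theorem \ref{MainThm}.
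\end{prop}

\begin{proof}
Take a $1$-close $\zeta$ near $\nu_2$. After possibly replacing $E$ by $E^*$, the module $E$ has a greatest weight, of the form $c\nu_1$ with $c\geq1$. If $(1,\zeta)$ is non-degenerate, this follows from Lemma \ref{StdLemma}. Otherwise Lemmas \ref{AdmLemma}(3) and \ref{PointLemma} give a weight $c\nu_1$ that maximizes both $\nu_1$ and $\nu_2$.

Let $N$ be its multiplicity, and let $m$ be the total multiplicity of the weights $t\nu_1$ with $t<c$. If $c=1$, then $E\cong V^{\oplus N}\oplus\C^m$, and $m>0$ since $M$ is not root-graded. If $c\geq2$, then $E$ contains $N$ copies of $S^cV$. Each has the weight $(c-2)\epsilon_1+\epsilon_2+\epsilon_3=(c-3)\nu_1$, so $m\geq N$. It therefore suffices to prove that $m<N$.

In both cases $\Sigma$ contains a positive multiple $\gamma$ of $\nu_1$, and it is bad. Let $x$ be an admissible vertex for $(1,\zeta)$ satisfying \eqref{key}. It has two eigenvalues on $E$. If $F$ is the eigenspace of the larger one, then $\uu(x)=\Hom(E/F,F)$. By Lemma \ref{AdmLemma}(1), if $F$ meets $E_\mu$, then it contains $E_{\mu'}$ whenever $\mu'-\mu$ is positive at $\zeta$ or at $s_2\zeta$.

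Suppose $F$ meets $E_{t\nu_1}$ for some $t<c$. Since $\ip{c\epsilon_2-t\nu_1}{\nu_2}>0$, it contains $E_{c\epsilon_2}$. But $c\epsilon_2$ is the unique lowest weight for $s_2\zeta$, so $F=E$, which is absurd. Hence $F\cap E_{t\nu_1}=0$ for all $t<c$.

If $F$ contained $E_{c\nu_1}$, then $\n(x)$ would contain $\Hom(E_{t\nu_1},E_{c\nu_1})$ for all $t<c$, contrary to \eqref{key}. So $F$ is a proper subspace of $E_{c\nu_1}$, of some dimension $j\geq1$. The inequality in \eqref{key} reads $jm\leq j(N-j)$. Hence $m<N$.
\end{proof}

\subsection{Proof of the eigencone theorems}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Propositions \ref{GradedProp} and \ref{SL3Prop}(1) show that (3) implies (1), and (1) clearly implies (2). Assume (2), and suppose that $M$ is not root-graded. We have shown that $M$ is then simple, that $\g=\mathfrak{sl}(E)$ and that $-1\notin W_M$. Proposition \ref{FinalProp} gives (b).
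\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
Part (1) follows from Theorem \ref{MainThm} and Lemma \ref{IsoLemma}. In part (2) the group $Z$ is a torus. So $b=0$, and the family (b), where $N\geq2$, is excluded. If a root-graded subgroup has maximal rank, every root of $G$ is proportional to a root of $M$ and hence is one. Thus $M=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FixedThm}]
The positive statements are parts (2) and (3) of Proposition \ref{SL3Prop}. For $E=V^{\oplus N}\oplus V^*$, the group $Z$ is block diagonal, with three blocks of size $N$ and three of size $1$. Hence $b=2N-2$. The weight $2\nu_1\in\Sigma$ is bad, and $E$ is not of the form (b). By Theorem \ref{MainThm}, \SF{n} fails for $n\geq2N+1$.
\end{proof}

\end{document}
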